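\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\List}{\mathrm{List}}

\title{\bf An Almost Polynomial Lower Bound for\\ Paging with Shared Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{paging with shared memory}, each page is a set of atoms, and a collection of pages fits in the cache if its union has at most $k$ atoms. This is the main example of \emph{submodular paging}, introduced by Doron-Arad and Naor. For the opposite, supermodular, case they gave a randomized algorithm whose competitive ratio is polylogarithmic in the parameters of the instance.

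We show that submodular paging is far harder. There are shared-memory instances with $n$ unit-cost pages and at most $n$ atoms on which every randomized algorithm has competitive ratio $n^{\Omega(1/\log\log n)}$. The bound is unconditional and holds with unlimited computation. A deterministic ratio of $n$ is achievable, so the logarithm of the optimal ratio is determined up to a factor $O(\log\log n)$. The proof turns a recursive Reed--Solomon proximity test into an oblivious adversary, and gives the same bound for online red-blue set cover. For general submodular functions with polynomially bounded values we prove a lower bound of $\Omega(n^{1/4})$.
\end{abstract}

\section{Introduction}

In the \emph{paging} problem, pages are requested one at a time and must be brought into a cache with room for $k$ of them. The algorithm pays for evictions. Randomization gives an exponential advantage here: the optimal competitive ratio is $k$ for deterministic algorithms \cite{ST85} and $\Theta(\log k)$ for randomized ones \cite{FKL91}. The logarithmic bound survives when pages have arbitrary costs and sizes \cite{BBN12,ACER18}, provided that sizes add up.

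Sizes do not add up when pages overlap. To model such effects, Doron-Arad and Naor \cite{DN24} introduced \emph{non-linear paging}, in which a monotone set function gives the size of each collection of pages. They found the optimal deterministic ratio and asked whether randomization can still achieve a polylogarithmic one. They gave such an algorithm for supermodular size functions. For submodular size functions, which describe overlap, they obtained only the deterministic bound. We show that in this case most of the advantage of randomization is lost, even on explicitly given instances of polynomial size.

\subsection{Our Model}

An instance of non-linear paging consists of a set $\cP$ of $n$ pages, eviction costs $c(p)$, a monotone function $f:2^{\cP}\to\mathbb{N}$ with $f(\emptyset)=0$, and a threshold $k$. A set $S$ is \emph{feasible} if $f(S)\le k$, and every single page is feasible. The instance is known in advance and the cache starts empty. After each request the cache must be feasible and contain the requested page. We consider two special cases.

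\begin{itemize}
\item \emph{Submodular paging.} The function satisfies $f(S)+f(S')\ge f(S\cup S')+f(S\cap S')$ for all $S,S'$. (In \emph{supermodular} paging the inequality is reversed.)
\item \emph{Paging with shared memory.} Each page $p$ is given with a set $a(p)$ of \emph{atoms}, and $f(S)=|\bigcup_{p\in S}a(p)|$. This function is submodular.
\end{itemize}

A randomized algorithm is $\rho$-competitive if, on every request sequence fixed in advance, its expected cost is at most $\rho\cdot\OPT$ plus a constant that may depend on the instance. We do not restrict its time or memory. Following \cite{DN24}, the \emph{width} $\ell$ is one less than the largest cardinality of a minimally infeasible set, and $\mu$ is the largest cardinality of a feasible set. Both are at most $n$. We write $[m]=\{1,\dots,m\}$, and logarithms are in base $2$.

\subsection{Motivation}

Shared memory is the leading application in \cite{DN24}. It models processes with common physical memory, and files stored with deduplication. The optimal deterministic ratio is $\ell$ for every $f$, while supermodular paging has a randomized algorithm with ratio
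\[
O\Big(\log^2\mu\cdot\log\big(\tfrac{c_{\max}}{c_{\min}}\, f(\cP)\big)\Big)
\]
\cite{DN24}. This is $\mathrm{polylog}(n)$ whenever the costs and the values of $f$ are polynomially bounded. The natural goal for shared memory is a guarantee of the same kind.

Lower bounds for online set cover cannot exclude such a guarantee. Doron-Arad and Naor \cite{DN26} recently proved an unconditional $\Omega(\sqrt m)$ bound for online set cover with $m$ sets, and noted that it transfers to non-linear paging. However, their instances have exponentially many elements. On instances of size $n$, online set cover has ratio $O(\log^2 n)$ \cite{AAABN09}, which Levin \cite{Lev26} showed to be tight up to a $\log\log n$ factor. We therefore study the regime in which the numbers of pages and atoms, and the costs, are all polynomially bounded.

\subsection{Our Results and Techniques}

\subsubsection{Paging with Shared Memory}

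Our main result is the following.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$ there is an instance of paging with shared memory, with at most $n$ pages, at most $n$ atoms and unit costs, on which every randomized algorithm has competitive ratio $n^{\Omega(1/\log\log n)}$.
\end{theorem}

In these instances $\ell,\mu,k$ and $f(\cP)$ are all at most $n$. Thus the questions of \cite{DN24} about $\mathrm{polylog}(\ell)$ and $\mathrm{polylog}(\mu)$ ratios have negative answers already for shared memory. Even a ratio of $2^{(\log n)^{0.99}}$ is impossible.

We derive the theorem from a lower bound for a covering problem. It is the online version of red-blue set cover \cite{CDKM00}, also known as minimum monotone satisfying assignment of depth three \cite{DS04}.

\begin{definition}
An instance of \emph{online DNF cover} consists of a set $V$ of \emph{items} with positive integer costs, and a collection of \emph{tests}. A test is a nonempty family of subsets of $V$, called \emph{terms}. A set $U\subseteq V$ \emph{passes} a test if it contains one of its terms. Some of the tests arrive online, and the algorithm buys items irrevocably so that it passes every test seen so far. The \emph{size} of the instance is the total cost of $V$ plus the total number of terms in all tests.
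\end{definition}

\begin{theorem}\label{thm:cover}
For every sufficiently large $N$ there are an instance of online DNF cover of size at most $N$, an integer $B\ge1$, and a distribution over sequences of distinct tests, with the following properties. Every term has $O(\log\log N)$ items, every sequence has a solution of cost at most $B$, and every deterministic online algorithm has expected cost at least $N^{\Omega(1/\log\log N)}\cdot B$.
\end{theorem}

With one item per term, the problem is online set cover. With two items per term it includes online Min-Rep, which is the subject of the closest earlier work. Hoppenworth, Long, Mahabadi and Tarnawski \cite{HLMT26} proved an unconditional superpolylogarithmic lower bound for online directed Steiner network by way of weighted online Min-Rep, and deduced a lower bound for online covering with submodular costs. A lower bound for Min-Rep with polynomially bounded weights transfers to paging by the reduction of Section~\ref{sec:paging}. We therefore claim no priority for superpolylogarithmic hardness as such, nor for the use of a hidden polynomial below. To our knowledge, that route gives a ratio of $2^{\Omega(\sqrt{\log n})}$. Theorem~\ref{thm:main} raises the exponent from $\sqrt{\log n}$ to $\log n/\log\log n$, where $\log n$ is the most that is possible.

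We now describe the proof. The adversary draws a random polynomial $P$ of degree less than $m$, and reveals $P(i)$ in round $i$. The optimum buys the graph of $P$ once. Suppose that in each round we could force the algorithm to own a noticeable part of the graph of \emph{some} low-degree polynomial with the revealed value. The next value is unpredictable, so the algorithm would need a new polynomial in each round, and a cheap set has room for only a few. Forcing an algorithm to collect one candidate solution after another is also the pattern of \cite{DN26}.

The difficulty is that this requirement has exponentially many minimal solutions, whereas each term costs us an atom. We replace it by local tests. To verify that $h(x)=\alpha$, the quotient $(h(X)-\alpha)/(X-x)$ is written as a bivariate polynomial of degree about $\sqrt{\deg h}$, whose values are new items. One value of this table is compared with $h$. That value is verified in turn by applying the same procedure to a random line through it. After $O(\log\log m)$ levels the polynomial is a constant.

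The algebraic ingredients come from probabilistically checkable proofs. The bivariate recursion is due to Ben-Sasson and Sudan \cite{BS08}, and the use of quotients follows \cite{BGKS20}. Arnon, Chiesa and Yogev \cite{ACY23} gave an interactive Reed--Solomon proximity test with $O(\log\log m)$ rounds and polynomially small error. Dinur, Harsha and Kindler \cite{DHK15} showed how to control errors over a non-constant number of compositions. Our test for lines follows the interpolation and Newton iteration method of \cite{AS03,HKSS24}.

An online algorithm differs from a prover in two ways. It may hold many values in each position, and it may add values after seeing which positions are tested. We therefore request \emph{all} branches of the test and choose the costs so that every level costs the optimum the same amount. A bound on the algorithm's cost then replaces the prover's commitment. We give a self-contained analysis in which the errors of the levels add up, so that one field of size $\mathrm{poly}(m)$ serves all of them.

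We do not obtain a polynomial bound for shared memory. The loss of $\log\log n$ in the exponent is the depth of the recursion. Removing it by this method seems to need tests like those sought in the sliding scale conjecture \cite{BGLR93}, although we prove no formal implication. Whether the ratio for shared memory is $n^{\Omega(1)}$ remains open.

\subsubsection{General Submodular Paging}

A general submodular function can express the requirement above directly. This gives a polynomial bound with a much shorter proof, which we present first (Section~\ref{sec:general}).

\begin{theorem}\label{thm:general}
For every sufficiently large $n$ there is an instance of submodular paging with at most $n$ pages, unit costs and $f(\cP)\le n^3$, on which every randomized algorithm has competitive ratio $\Omega(n^{1/4})$. The function $f$ can be evaluated in time polynomial in $n$.
\end{theorem}

In both lower bounds the cache is very nearly large enough to hold every page. The next result shows that they depend on the online and offline thresholds being close. Its upper bound is a direct adaptation of Young's \textsc{Landlord} algorithm \cite{You02} (see Appendix~\ref{sec:augment}).

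\begin{theorem}\label{thm:augment}
Suppose that the online algorithm has threshold $k$ and the optimum has threshold $k'$, where $1\le k'\le k$. Then submodular paging has a deterministic $\frac{k}{k-k'+1}$-competitive algorithm. In particular, the ratio is at most $1+1/\delta$ if $k\ge(1+\delta)k'$. Under this condition, as $\delta\to0$, the worst-case randomized ratio is $(1/\delta)^{\Omega(1)}$ for submodular paging and $(1/\delta)^{\Omega(1/\log\log(1/\delta))}$ for paging with shared memory.
\end{theorem}

For classic paging, the corresponding randomized ratio is $O(\log(1/\delta))$ \cite{You91}.

\section{A Polynomial Lower Bound for Submodular Paging}\label{sec:general}

Our request sequences are concatenations of independent random \emph{phases}. We use the easy direction of Yao's principle in the following form.

\begin{obs}\label{obs:yao}
Suppose that every deterministic algorithm pays at least $a$ in expectation during each phase, conditioned on any history. Suppose also that any $t$ phases can be served offline at cost at most $ta'$. Then every randomized algorithm has competitive ratio at least $a/a'$.
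\end{obs}

Indeed, averaging the guarantee of a $\rho$-competitive algorithm over $t$ phases gives $ta\le\rho ta'+O(1)$, and we let $t\to\infty$.

\subsection{The Size Function}

Let $q=\Theta(\sqrt n)$ be a prime with $2q^2\le n$, let $\F=\F_q$, and set $m=\lfloor\sqrt{q/2}\rfloor$ and $b=\lfloor mq/4\rfloor$. We regard $[m]$ as a subset of $\F$. There is a \emph{point page} for each element of $\F^2$, and a \emph{test page} for each pair $\tau=(i,\beta)\in[m]\times\F$.

The \emph{graph} of a polynomial $h$ is $\{(x,h(x)):x\in\F\}$. The graphs of $m$ distinct polynomials of degree less than $m$ cover at least $mq-\binom m2m\ge 3mq/4$ points. Hence,
\begin{equation}\label{eq:few}
\text{a set of at most $b+1$ points contains fewer than $m$ such graphs.}
\end{equation}
Let $\tau=(i,\beta)$ and $E\subseteq\F^2$. If $|E|\le b+1$, let $\varphi_\tau(E)$ be the number of polynomials $h$ of degree less than $m$, with $h(i)=\beta$, whose graph lies in $E$. Otherwise let $\varphi_\tau(E)=m$. Define
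\[
\gamma_\tau(E)=\varphi_\tau(E)+m\cdot\max(|E|-b,\,0)^2 .
\]

\begin{lemma}
The function $\gamma_\tau$ is monotone and supermodular.
\end{lemma}
\begin{proof}
By \eqref{eq:few}, $\varphi_\tau$ is monotone with values in $[0,m]$, so $\gamma_\tau$ is monotone. For distinct $e,e'\notin E$, consider the second difference
\[
\gamma_\tau(E\cup\{e,e'\})-\gamma_\tau(E\cup\{e\})-\gamma_\tau(E\cup\{e'\})+\gamma_\tau(E).
\]
If $|E|\le b-1$, both summands of $\gamma_\tau$ contribute a nonnegative amount. This holds because the indicator of containing a fixed graph is supermodular, and the second summand is convex in $|E|$. If $|E|\ge b$, the first summand contributes at least $-m$ and the second contributes $2m$.
\end{proof}

For a set $C$ of pages, let $E(C)$ be the set of point pages outside $C$, and define
\[
r(C)=\mathbf 1[C\text{ has no test page}]+\sum_\tau \mathbf 1[C\text{ has no test page other than }\tau]\cdot\gamma_\tau(E(C)).
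\]
As functions of $\cP\setminus C$, the indicators and the functions $\gamma_\tau(E(C))$ are nonnegative, monotone and supermodular. These properties are preserved by sums and products, and supermodularity is preserved by complementation. Therefore $f(C)=r(\emptyset)-r(C)$ is monotone and submodular.

Set $k=r(\emptyset)-1$, so that $C$ is feasible exactly when $r(C)\ge1$. Thus every set of point pages is feasible, and no set with two test pages is. A set $C$ with exactly one test page $\tau$ is feasible if and only if $\gamma_\tau(E(C))\ge1$.

\subsection{Analysis}

\paragraph{Proof of Theorem~\ref{thm:general}:}
We have $f(\cP)\le1+mq(m+mq^4)\le n^3$. The algorithm of Guruswami and Sudan \cite{GS99} finds in polynomial time all polynomials of degree at most $d$ that pass through more than $\sqrt{ds}$ of $s$ given points. Since $m(b+1)<q^2$, it evaluates $\varphi_\tau$, and hence $f$.

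In a phase, draw a uniformly random polynomial $P$ of degree less than $m$. Request all point pages, and then the test pages $(i,P(i))$ for $i=1,\dots,m$. The values $P(1),\dots,P(m)$ are independent and uniform. Offline, we load all point pages, evict the graph of $P$, and evict each test page when the next request arrives. This costs $q+m\le2q$ per phase.

Fix a deterministic algorithm. Let $E_i$ be the set of point pages evicted in this phase by the time the $i$-th test page has been served, with $E_0$ taken just before the first test page. Let $H_i$ be the set of polynomials of degree less than $m$ whose graph lies in $E_i$. Call $i$ \emph{lucky} if $|H_{i-1}|<m$ and $h(i)=P(i)$ for some $h\in H_{i-1}$. Since $H_{i-1}$ is independent of $P(i)$, the probability that some index is lucky is at most $m^2/q\le1/2$.

Suppose that no index is lucky and $|E_m|\le b$. By \eqref{eq:few}, $|H_i|<m$ for all $i$. The point pages missing when $(i,P(i))$ is served all belong to $E_i$, so feasibility gives some $h\in H_i$ with $h(i)=P(i)$. As $i$ is not lucky, $h\notin H_{i-1}$. Therefore $|H_m|\ge m$, a contradiction.

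So with probability at least $1/2$ the algorithm evicts at least $b+1\ge mq/4$ pages. By Observation~\ref{obs:yao}, the ratio is at least $m/16=\Omega(n^{1/4})$. \qed

\section{A Lower Bound for Online DNF Cover}\label{sec:cover}

In this section we prove Theorem~\ref{thm:cover}. Throughout, $q$ is a prime and $\F=\F_q$. The degree of a bivariate polynomial is its total degree.

\subsection{Polynomials that Agree with a Table}

Let $d\in\{1,2\}$. We think of a set $T\subseteq\F^d\times\F$ as a table that may hold several values in each position. For a $d$-variate polynomial $g$, let
\[
\agr(g,T)=\Pr_{w\in\F^d}[(w,g(w))\in T],\qquad
\List_{\Delta,\theta}(T)=\{g:\deg g\le\Delta,\ \agr(g,T)\ge\theta\}.
\]
The first lemma is a standard Johnson-type bound.

\begin{lemma}\label{lem:johnson}
Let $|T|\le Mq^d$ and $\theta>0$, and suppose that $\theta^2q\ge2M\Delta$. Then
\[
|\List_{\Delta,\theta}(T)|\le 2M/\theta\qquad\text{and}\qquad\sum_{g\in\List_{\Delta,\theta}(T)}\agr(g,T)\le2M.
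\]
\end{lemma}
\begin{proof}
Take any $t\le2M/\theta+1$ members of the list, and let $\sigma\ge t\theta$ be the sum of their agreements. Two distinct members coincide on at most a $\Delta/q$ fraction of $\F^d$, and $(t-1)\Delta/q\le\theta$. By inclusion--exclusion,
\[
M\ \ge\ \sigma-\binom t2\frac\Delta q\ \ge\ \sigma-\frac{t\theta}2\ \ge\ \frac\sigma2 .
\]
Hence $t\le2M/\theta$, which rules out $t=\lfloor2M/\theta\rfloor+1$. We may therefore take the entire list, and both claims follow.
\end{proof}

A \emph{line} is a polynomial $\lambda(X)=aX+b$, identified with its graph in $\F^2$. There are $q^2$ lines. The \emph{slice} of $T\subseteq\F^3$ along $\lambda$ is
\[
T|_\lambda=\{(x,v):(x,\lambda(x),v)\in T\}.
\]
Given $\Delta,\eps,\theta$, we say that $\lambda$ is \emph{exceptional} for $T$ if some $h\in\List_{\Delta,\eps}(T|_\lambda)$ is not of the form $g(X,\lambda(X))$ with $g\in\List_{\Delta,\theta}(T)$.

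\begin{lemma}\label{lem:lines}
Let $M\ge1$ and $\eps,\theta\in(0,1)$, and suppose that $(\Delta+2)(Mq^2)^{1/3}\le\eps q/2$. If $T\subseteq\F^3$ and $|T|\le Mq^2$, then the fraction of lines that are exceptional for $T$ is at most $4\theta M/\eps^2+1/q$.
\end{lemma}
\begin{proof}
Let $e=\lfloor(Mq^2)^{1/3}\rfloor$. The hypothesis implies $e<q$ and $\eps q\ge2$. Since $(e+1)^3>|T|$, there is a nonzero polynomial $Q(X,Y,Z)$, of degree at most $e$ in each variable, that vanishes on $T$. Write $Q^{(i)}$ for its $i$-th derivative with respect to $Z$.

Discard the lines for which $Q(X,\lambda(X),Z)$ is the zero polynomial. For each of them $Y-\lambda(X)$ divides $Q$, so there are at most $e<q$ such lines. A \emph{curve} is a pair $\Gamma=(\lambda,h)$, where $\lambda$ is a remaining line and $h\in\List_{\Delta,\eps}(T|_\lambda)$. Its points are the triples $(x,\lambda(x),h(x))$, and at least $\eps q$ of them lie in $T$.

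\emph{Regular points.} Each polynomial $Q^{(i)}(X,\lambda(X),h(X))$ has degree at most $(\Delta+2)e\le\eps q/2$. For $i=0$ it has at least $\eps q$ roots, so it is zero. Let $i(\Gamma)\ge1$ be the least $i$ for which it is not zero. Such an $i$ exists because $Q(X,\lambda(X),Z)$ is nonzero and its degree in $Z$ is less than the characteristic. A point $z\in T$ of $\Gamma$ is \emph{regular for $\Gamma$} if $Q^{(i(\Gamma))}(z)\ne0$. By the degree bound, every curve has at least $\eps q/2$ regular points.

\emph{One polynomial explains all curves for which a point is regular.} Suppose that $z=(x,y,v)$ is regular for $\Gamma=(\lambda,h)$. Then $i(\Gamma)$ is the least $i$ with $Q^{(i)}(z)\ne0$, so $Q_z=Q^{(i(\Gamma)-1)}$ depends only on $z$. We have $Q_z(z)=0$ and $\partial_ZQ_z(z)\neq0$. By the formal implicit function theorem, there is a unique power series $G$ in $X-x$ and $Y-y$, with constant term $v$, such that $Q_z(X,Y,G)=0$. Let $g_z$ be the sum of its terms of degree at most $\Delta$.

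Both $h(X)$ and $G(X,\lambda(X))$ are power series in $X-x$ with constant term $v$, and both solve $Q_z(X,\lambda(X),Z)=0$. By the uniqueness statement in one variable, they are equal. Since $\lambda(X)-y$ is a scalar multiple of $X-x$, the substitution takes terms of degree $j$ to terms of degree $j$. As $\deg h\le\Delta$, we get
\begin{equation}\label{eq:explain}
h(X)=g_z(X,\lambda(X)).
\end{equation}

\emph{Counting.} By \eqref{eq:explain}, distinct curves for which $z$ is regular have distinct lines, and these lines meet only at $(x,y)$. Each of them contains at least $\eps q-1\ge\eps q/2$ other positions where $g_z$ agrees with $T$. So if $z$ is regular for at least $2\theta q/\eps$ curves, then $g_z\in\List_{\Delta,\theta}(T)$.

Call a curve $(\lambda,h)$ \emph{bad} if $h$ is not the restriction to $\lambda$ of a member of this list. By \eqref{eq:explain}, a regular point of a bad curve is regular for fewer than $2\theta q/\eps$ curves. Counting pairs of a bad curve and one of its regular points, the number of bad curves is at most
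\[
\frac{Mq^2\cdot2\theta q/\eps}{\eps q/2}=\frac{4\theta M}{\eps^2}\,q^2 .
\]
Every exceptional line was either discarded or carries a bad curve.
\end{proof}

\subsection{The Instance}

Let $L$ be a sufficiently large integer, and set
\[
m=L^7,\qquad M=L^2,\qquad \eps=L^{-5},\qquad \theta=L^{-17},\qquad R=\lceil\log\log m\rceil+8 .
\]
Let $q$ be a prime with $L^{60}\le q\le2L^{60}$, and regard $[m]$ as a subset of $\F$. For $j\in[R]$ define
\[
K_j=\big\lceil 2m^{2^{-j}}\big\rceil,\qquad \Delta_R=0,\qquad \Delta_{j-1}=K_j\Delta_j+1 .
\]
Since $2\le K_j\le3m^{2^{-j}}$, for large $L$ we have
\[
K_j\le L^4\qquad\text{and}\qquad\Delta_j\le\Delta_0\le R\cdot3^Rm\le L^{14}.
\]
Consequently, the hypotheses of Lemmas~\ref{lem:johnson} and~\ref{lem:lines} hold with these values of $M,\eps,\theta$ and every $\Delta=\Delta_j$. Indeed, $\theta^2q\ge L^{26}\ge2M\Delta_j$, and $q^{1/3}\ge L^{20}\ge2(\Delta_j+2)M^{1/3}/\eps$.

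A \emph{history} of length $j$, for $0\le j\le R$, is a tuple
\[
\omega_j=(x_0;\,x_1,s_1,\dots,x_j,s_j)\in[m]\times\F^{2j}.
\]
We call $x_0$ its \emph{round}, and write $\omega_{j-1},\dots,\omega_0$ for its prefixes. For $j\ge1$ the history determines the line
\[
\lambda_j(X)=x_j^{K_j}+s_j(X-x_j),
\]
which has slope $s_j$ and passes through $(x_j,x_j^{K_j})$.

\paragraph{Items.} There are $2R+1$ layers of \emph{cells}.
\begin{itemize}[nosep]
\item The \emph{base layer} has a cell for each $x\in\F$.
\item For $j\in[R]$, \emph{table layer} $j$ has a cell for each pair $(\omega_{j-1},w)$ with $w\in\F^2$.
\item For $j\in[R]$, \emph{claim layer} $j$ has a cell for each history $\omega_j$.
\end{itemize}
Table layer $j$ and claim layer $j$ each have $mq^{2j}$ cells. An item is a pair consisting of a cell and a value in $\F$. Its cost is the reciprocal of the number of cells in its layer. We scale the costs to integers at the end.

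\paragraph{Tests.} There is a test for each triple $(\omega_R,x_{R+1},\beta)$ with $x_{R+1},\beta\in\F$. It has one term for each $(\alpha_1,\dots,\alpha_R)\in\F^R$. To describe this term, set $\alpha_0=\beta$ and $\alpha_{R+1}=0$, and let
\begin{equation}\label{eq:v}
v_j=\alpha_j+(x_{j+1}-x_j)\,\alpha_{j+1}\quad(0\le j\le R),\qquad
w_j=\big(x_{j+1},\lambda_j(x_{j+1})\big)\quad(j\in[R]).
\end{equation}
The term consists of the following $2R+1$ items:
\begin{itemize}[nosep]
\item the value $v_0$ in the base cell $x_1$;
\item for each $j\in[R]$, the value $v_j$ in the table cell $(\omega_{j-1},w_j)$;
\item for each $j\in[R]$, the value $\alpha_j$ in the claim cell $\omega_j$.
\end{itemize}
For $i\in[m]$ and $\beta\in\F$, \emph{batch} $(i,\beta)$ is the set of all tests with $x_0=i$ and this value of $\beta$.

\paragraph{Requests.} Draw a uniformly random polynomial $P$ of degree less than $m$. In round $i=1,\dots,m$, present the tests of batch $(i,P(i))$ in lexicographic order.

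\subsection{Analysis}

We first bound the optimum.

\begin{lemma}\label{lem:complete}
For every polynomial $P$ of degree less than $m$, there is a set of items of cost $2R+1$ that passes all tests of the batches $(i,P(i))$, $i\in[m]$.
\end{lemma}
\begin{proof}
Along each history we define polynomials $h_j$ and $g_j$, starting from $h_0=P$. Let $g_j(X,Y)$ be the unique polynomial of degree less than $K_j$ in $X$ such that
\begin{equation}\label{eq:quot}
h_{j-1}(X)=h_{j-1}(x_{j-1})+(X-x_{j-1})\,g_j(X,X^{K_j}),
\end{equation}
and let $h_j(X)=g_j(X,\lambda_j(X))$. Then $g_j$ depends only on $\omega_{j-1}$, and $h_j$ depends only on $\omega_j$.

We show by induction that $\deg h_j\le4m^{2^{-j}}$. This holds for $j=0$. If it holds for $j-1$, then $\deg h_{j-1}\le K_j^2$. So $g_j$ has degree at most $K_j-1\le2m^{2^{-j}}$ in each variable, and it holds for $j$. In particular, $\deg h_{R-8}\le8$. By \eqref{eq:quot}, each step lowers a positive degree by at least one and keeps constants constant. Hence $h_R$ is constant.

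Buy the value $P(x)$ in each base cell $x$, the value $g_j(w)$ in each table cell $(\omega_{j-1},w)$, and the value $h_j(x_j)$ in each claim cell $\omega_j$. This costs $1$ per layer.

Consider a test with $\beta=P(x_0)$, and its term with $\alpha_j=h_j(x_j)$. For $j\ge1$ we have $\alpha_j=g_j(x_j,x_j^{K_j})$. Thus \eqref{eq:quot} gives $h_j(x_{j+1})=v_j$ for $0\le j<R$. The same equality holds for $j=R$, because $h_R$ is constant. Therefore $P(x_1)=v_0$ and $g_j(w_j)=h_j(x_{j+1})=v_j$ for $j\in[R]$, so all items of the term were bought.
\end{proof}

For a set $U$ of items, let $U_{\rm base}\subseteq\F\times\F$ be its part in the base layer. Let $c_i(U)$ be the cost of its table and claim items whose history has round $i$. The next lemma is the core of the proof. It says that a batch can be passed cheaply only if the base layer supports the revealed value.

\begin{lemma}\label{lem:sound}
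If $U$ passes all tests of batch $(i,\beta)$ and $c_i(U)\le2L/m$, then some polynomial $h\in\List_{\Delta_0,\eps}(U_{\rm base})$ satisfies $h(i)=\beta$.
\end{lemma}
\begin{proof}
Choose a uniformly random test of the batch. That is, $x_0=i$, and $x_1,s_1,\dots,x_R,s_R,x_{R+1}$ are independent and uniform in $\F$. For $j\in[R]$ define
\begin{align*}
T_j&=\{(w,v): U\text{ has the value $v$ in the table cell }(\omega_{j-1},w)\},\\
A_j&=\{\alpha: U\text{ has the value $\alpha$ in the claim cell }\omega_j\},\\
S_j&=T_j|_{\lambda_j},\qquad G_j=\List_{\Delta_j,\theta}(T_j).
\end{align*}
Also let $A_0=\{\beta\}$ and $S_0=U_{\rm base}$. The sets $T_j$ and $G_j$ are determined by $\omega_{j-1}$, and the sets $A_j$ and $S_j$ are determined by $\omega_j$. For $j\in[R]$, a value $\alpha$ and a bivariate polynomial $g$, write
\[
h^j_{\alpha,g}(X)=\alpha+(X-x_{j-1})\,g(X,X^{K_j}).
\]
If $g\in G_j$, this polynomial has degree at most $\Delta_{j-1}$.

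We bound the probabilities of four kinds of bad events.

\begin{enumerate}[label=(\alph*)]
\item \emph{For some $j\in[R]$, $|T_j|>Mq^2$, or $|A_j|>M$, or $x_{j+1}=x_j$.}

Since $c_i(U)\le2L/m$, the set $U$ has at most $2Lq^{2j}$ items of round $i$ in table layer $j$, and likewise in claim layer $j$. Hence $\mathbb E|T_j|\le2Lq^2$ and $\mathbb E|A_j|\le2L$. By Markov's inequality, the event has probability at most $4R/L+R/q$.

\item \emph{For some $j\in[R]$, $|T_j|\le Mq^2$ and $\lambda_j$ is exceptional for $T_j$ with parameters $\Delta_j,\eps,\theta$.}

Fix $j$ and $\omega_{j-1}$. We have $\lambda_j(X)=aX+b$ only if $s_j=a$ and $x_j$ is a root of $X^{K_j}-aX-b$. So each line has probability at most $K_j/q^2$. By Lemma~\ref{lem:lines}, the event has probability at most $RL^4(4L^{-5}+1/q)\le5R/L$.

\item \emph{For some $j\in[R]$ with $|T_j|\le Mq^2$, $|A_{j-1}|\le M$ and $x_{j+1}\ne x_j$, there are $\alpha\in A_{j-1}$ and $g\in G_j$ such that}
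\[
\agr(h^j_{\alpha,g},S_{j-1})<\eps,\qquad \big(x_j,h^j_{\alpha,g}(x_j)\big)\in S_{j-1},\qquad (w_j,g(w_j))\in T_j .
\]

Fix $j$ and $\omega_{j-1}$. This fixes $A_{j-1}$, $S_{j-1}$, $T_j$, $G_j$ and all the polynomials $h^j_{\alpha,g}$. Consider a pair $(\alpha,g)$ that satisfies the first condition. The second condition then holds with probability less than $\eps$ over $x_j$. Given $x_j$, the map $(s_j,x_{j+1})\mapsto w_j$ is injective on the pairs with $x_{j+1}\ne x_j$. So the conditional probability that $x_{j+1}\neq x_j$ and the third condition holds is at most $\agr(g,T_j)$. Summing over the pairs and using Lemma~\ref{lem:johnson}, the probability for this $j$ is at most
\[
M\eps\sum_{g\in G_j}\agr(g,T_j)\le2M^2\eps=2/L .
\]
The event therefore has probability at most $2R/L$.

\item \emph{$|A_R|\le M$, and some $\alpha\in A_R$, viewed as a constant polynomial, satisfies $\agr(\alpha,S_R)<\eps$ and $(x_{R+1},\alpha)\in S_R$.}

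Given $\omega_R$, this has probability at most $M\eps$ over $x_{R+1}$.
\end{enumerate}

These probabilities sum to $O(R/L)$, which is less than $1$. Fix a test for which no bad event occurs, and a term of this test that is contained in $U$. With $\alpha_j$ and $v_j$ as in \eqref{eq:v}, we have
\begin{equation}\label{eq:term}
\alpha_j\in A_j\quad\text{and}\quad(x_{j+1},v_j)\in S_j\qquad\text{for }0\le j\le R .
\end{equation}
We show, for $j=R,R-1,\dots,0$, that there is a polynomial $\hat h_j$ with
\[
\hat h_j\in\List_{\Delta_j,\eps}(S_j),\qquad \hat h_j(x_j)=\alpha_j,\qquad \hat h_j(x_{j+1})=v_j .
\]
For $j=R$, take the constant $\alpha_R$, which equals $v_R$. It belongs to the list by \eqref{eq:term}, since (a) and (d) do not occur.

Now suppose that $\hat h_j$ is given, where $j\ge1$. Since (a) and (b) do not occur, there is $g\in G_j$ with $\hat h_j(X)=g(X,\lambda_j(X))$. Evaluating at $x_j$ and at $x_{j+1}$ gives
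\[
g(x_j,x_j^{K_j})=\alpha_j\qquad\text{and}\qquad g(w_j)=v_j .
\]
Let $\hat h_{j-1}=h^j_{\alpha_{j-1},g}$. Then $\hat h_{j-1}(x_{j-1})=\alpha_{j-1}$, and
\[
\hat h_{j-1}(x_j)=\alpha_{j-1}+(x_j-x_{j-1})\alpha_j=v_{j-1}.
\]
By \eqref{eq:term}, the pair $(\alpha_{j-1},g)$ satisfies the second and third conditions in (c). Since (a) and (c) do not occur, it violates the first. Hence $\hat h_{j-1}\in\List_{\Delta_{j-1},\eps}(S_{j-1})$, which completes the induction.

The polynomial $h=\hat h_0$ is as required, because $x_0=i$ and $\alpha_0=\beta$.
\end{proof}

\begin{lemma}\label{lem:online}
With probability at least $1/2$, any given deterministic online algorithm pays more than $L$.
\end{lemma}
\begin{proof}
Let $U^i$ be the set owned after round $i$, with $U^0=\emptyset$, and let $H_i=\List_{\Delta_0,\eps}(U^i_{\rm base})$. Then $H_0\subseteq H_1\subseteq\dots\subseteq H_m$, and $H_i$ is determined by $P(1),\dots,P(i)$. The values $P(1),\dots,P(m)$ are independent and uniform. Call round $i$ \emph{lucky} if $|H_{i-1}|\le2L^6$ and $h(i)=P(i)$ for some $h\in H_{i-1}$. The probability that some round is lucky is at most $2L^6m/q\le1/2$.

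Suppose that no round is lucky and that $U^m$ costs at most $L$. Then $|U^m_{\rm base}|\le Lq$. Since $\eps^2q\ge2L\Delta_0$, Lemma~\ref{lem:johnson} gives $|H_m|\le2L/\eps=2L^6$.

We also have $\sum_ic_i(U^m)\le L$, so at least $m/2$ rounds satisfy $c_i(U^i)\le c_i(U^m)\le2L/m$. In each of these rounds, Lemma~\ref{lem:sound} gives some $h\in H_i$ with $h(i)=P(i)$. The round is not lucky, so $h\notin H_{i-1}$. Therefore $|H_m|\ge m/2=L^7/2>2L^6$, a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:cover}:}
Multiply all costs by $mq^{2R}$, which makes them integers, and let $B=(2R+1)mq^{2R}$. By Lemma~\ref{lem:complete}, every sequence has a solution of cost $B$. By Lemma~\ref{lem:online}, every deterministic algorithm has expected cost at least $\frac{L}{2(2R+1)}B\ge\sqrt L\cdot B$.

The total cost of the items is $qB$, and there are $mq^{2R+2}$ tests with $q^R$ terms each. So the size of the instance is at most $q^{3R+3}\le L^{C\log\log L}$, for an absolute constant $C$. Given $N$, take $L=\lfloor N^{1/(C\log\log N)}\rfloor$. The size is then at most $N$, and each term has $2R+1=O(\log\log N)$ items. \qed

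\section{A Lower Bound for Paging with Shared Memory}\label{sec:paging}

We now reduce online DNF cover to paging. Evicting a page corresponds to buying an item, and an atom that is missing from the cache certifies that a term was bought. Tests are represented by pages, as elements are in the set cover reduction of \cite{DN24}.

\paragraph{Proof of Theorem~\ref{thm:main}:}
Apply Theorem~\ref{thm:cover} with $N=\lfloor\sqrt n\rfloor$. Let $\rho B$ be its lower bound on the expected cost, so that $\rho=n^{\Omega(1/\log\log n)}$. Delete any item that appears in no term.

There is an atom $(D,\tau)$ for each test $D$ and each term $\tau\in D$, and one more atom $a_0$. The threshold $k$ is the number of atoms minus one. Thus a set of pages is feasible if and only if it misses some atom. There are two kinds of pages, all of unit cost.
\begin{itemize}[nosep]
\item For each item $v$, of cost $c(v)$, there are $N\cdot c(v)$ \emph{item pages}. Each consists of the atoms $(D,\tau)$ with $v\in\tau$.
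\item For each test $D$ there is a \emph{test page} $p_D$. It consists of all atoms except those of the form $(D,\tau)$. In particular, it contains $a_0$.
\end{itemize}
There are at most $N^2\le n$ pages and at most $N+1\le n$ atoms. The set of all item pages misses $a_0$, so it is feasible. Each test page is feasible on its own.

In a phase, we request every item page once. We then draw a fresh sequence of tests from the distribution of Theorem~\ref{thm:cover}, and request their test pages in order.

Offline, we first load all item pages. We then evict the pages of a solution $U^*$ of cost at most $B$, and evict each test page when the next request arrives. When $p_D$ is requested, some term $\tau\in D$ is contained in $U^*$. The atom $(D,\tau)$ then belongs to no cached page, so the cache is feasible. The cost per phase is at most $NB+N\le2NB$.

Now fix a deterministic paging algorithm and the requests of the earlier phases. We obtain an online algorithm for DNF cover by buying an item as soon as each of its pages has been evicted at least once in the current phase. When $p_D$ is served, the cache misses some atom, and this atom must be $(D,\tau)$ for some $\tau\in D$. So all pages of all items in $\tau$ are absent. Each of them was in the cache earlier in the phase, when it was requested, and has therefore been evicted during the phase. Hence the bought set contains $\tau$ and passes $D$.

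The number of evictions in the phase is at least $N$ times the cost of the bought set. Its expectation is thus at least $N\rho B$. By Observation~\ref{obs:yao}, every randomized algorithm has competitive ratio at least $\rho/2$. \qed

\appendix

\section{Resource Augmentation}\label{sec:augment}

\subsubsection*{Proof of Theorem~\ref{thm:augment}}

\emph{Upper bound.} Every cached page holds a nonnegative credit. When the requested page $p_t$ is missing, add it to the cache $C$ with credit $c(p_t)$. While $f(C)>k$, repeat the following step. Order $C$ with $p_t$ first, and let $y_p$ be the marginal value of $p$ with respect to the pages before it. Decrease the credit of every $p\ne p_t$ at rate $y_p$, until some page other than $p_t$ has no credit, and evict that page.

The values $y_p$ sum to $f(C)$. By submodularity, their sum over any $S\subseteq C$ is at most $f(S)$. The step is executed only if $f(\{p_t\})\ge1$, since otherwise adding $p_t$ does not change $f$. So credit is spent at a total rate of at most $f(C)-1$. The optimum's cache contains $p_t$ and has size at most $k'$, so credit is spent on pages outside it at a rate of at least $f(C)-k'>0$. Since $f(C)\ge k+1$,
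\[
\frac{f(C)-1}{f(C)-k'}\le\frac{k}{k-k'+1}.
\]
The algorithm's cost is at most the total credit spent. After the optimum evicts a page $p$, and until it fetches $p$ again, there is no request for $p$. Hence at most $c(p)$ credit is spent on $p$ in this interval. The credit spent on pages outside the optimum's cache is therefore at most $\OPT$, and the upper bound follows.

\emph{Lower bounds.} Take an instance from Theorem~\ref{thm:main} with $n=\lfloor1/(2\delta)\rfloor$, or from Theorem~\ref{thm:general} with $n=\lfloor(2\delta)^{-1/3}\rfloor$. Its threshold $k_0$ is at most $1/(2\delta)$. For any integer $t\ge2$, multiply $f$ by $t$. In the shared-memory case, this replaces each atom by $t$ copies. Set $k'=tk_0$ and $k=tk_0+t-1$. Both thresholds define the original family of feasible sets, and $k/k'\ge1+1/(2k_0)\ge1+\delta$. So the lower bounds of the two theorems apply unchanged. \qed

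\end{document}
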